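\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{step}{Step}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MCC}{MCC}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\NR}{\mathcal{NR}}
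\newcommand{\orb}{\backslash}

\title[Coincidences on infra-solvmanifolds in arbitrary codimension]{Nielsen coincidence numbers on infra-solvmanifolds in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Wecken theorem for all pairs of maps between infra-solvmanifolds, with no restriction on the dimensions: the Nielsen coincidence number is the least number of components of the coincidence set in the homotopy class of the pair. We characterise the essential classes, and obtain a formula in terms of fundamental groups when the target is, for instance, an $\NR$-solvmanifold. If arbitrary source manifolds are allowed, the Wecken theorem fails for every infra-solvmanifold target other than a torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g:M\to M'$ be maps between closed manifolds of dimensions $m$ and $n$. The Nielsen coincidence number $N(f,g)$ is a lower bound for $\MCC(f,g)$, the least number of path components that the coincidence set can have after a homotopy of the two maps. One would like to compute this bound, and to have a \emph{Wecken theorem} saying that it is attained. On solvmanifolds and infra-solvmanifolds, Nielsen fixed point numbers were computed by E. Keppelmann and C. McCord \cite{KM} and by K. Dekimpe and I. Van den Bussche \cite{DV}. In order to treat multivalued maps, K. Dekimpe and L. De Weerdt \cite{DD} computed $N(f,g)$ for certain solvmanifolds when $g$ is a covering map, and pointed out that no general method was available for coincidences. In positive codimension, i.e.\ for $m>n$, both problems are harder. Coincidence classes no longer have an integer index, and a general Wecken theorem is known only in the stable range $m<2n-2$ \cite{HQ,Kos}. For nilmanifolds, D. Gon\c{c}alves and P. Wong showed that $N(f,g)$ equals the Reidemeister number when the latter is finite, and that the primary obstruction decides whether all coincidences can be removed \cite{GW05}. They also showed that this removal is possible whenever $N(f,g)=0$, $M$ is an infra-nilmanifold and $M'$ is a nilmanifold \cite{GW19}.

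In this paper we prove that
\[
\MCC(f,g)=N(f,g)
\]
for all maps between all infra-solvmanifolds, whatever $m$ and $n$ are (Theorem \ref{thm:main}). We use the algebraic hulls of Mostow and Baues \cite{Baues} to make each coincidence class a connected submanifold, and show that a class which can be removed at all can then be removed without disturbing the others. For a family of targets containing all $\NR$-solvmanifolds, the common value is the number of Reidemeister classes whose coincidence group has Hirsch length $m-n$ (Theorem \ref{thm:formula}). For general targets we obtain a criterion in terms of flat sphere bundles instead of a closed formula, and we show that the primary obstruction does not suffice, even for flat manifolds (Example \ref{ex:flat}). Finally, the hypothesis on $M$ cannot be dropped. Every closed aspherical manifold with non-abelian, residually finite fundamental group is the target of a pair with $N(f,g)=0$ whose coincidences cannot be removed (Theorem \ref{thm:sources}).

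\section{Nielsen theory}

\subsection{Coincidences in arbitrary codimension}

Throughout, $M=\pi\orb\tilde M$ and $M'=\pi'\orb\tilde M'$ are smooth closed connected manifolds of dimensions $m,n\geq1$, written as quotients of their universal covers. Given $f,g:M\to M'$, we fix lifts $\tilde f,\tilde g$, with induced morphisms $\varphi,\psi:\pi\to\pi'$. The preimage in $\tilde M$ of $\Coin(f,g)=\{x\mid f(x)=g(x)\}$ is the locally finite disjoint union of the closed sets
\[
\tilde Z_\alpha=\{x\in\tilde M\mid \tilde f(x)=\alpha\tilde g(x)\},\qquad \alpha\in\pi'.
\]
The group $\pi$ acts on $\pi'$ by $\gamma\cdot\alpha=\varphi(\gamma)\alpha\psi(\gamma)^{-1}$, and $\gamma\tilde Z_\alpha=\tilde Z_{\gamma\cdot\alpha}$. The orbits $[\alpha]$ are the \emph{Reidemeister classes}, and their number is denoted by $R(f,g)$. The stabiliser of $\alpha$ is the \emph{coincidence group}
\[
C_\alpha=\{\gamma\in\pi\mid \varphi(\gamma)=\alpha\psi(\gamma)\alpha^{-1}\}.
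\]
The image $Z_\alpha$ of $\tilde Z_\alpha$ in $M$ is the \emph{coincidence class} of $[\alpha]$. It is open and closed in $\Coin(f,g)$ and homeomorphic to $C_\alpha\orb\tilde Z_\alpha$. In particular, this quotient is compact, and only finitely many classes are non-empty.

Homotopies $(f_t,g_t)$ of $(f,g)$ will always be lifted starting from $(\tilde f,\tilde g)$. The following definition is due to Brooks \cite{Brooks}.

\begin{df}
The class $[\alpha]$ is \emph{inessential} if $\Coin(\tilde f_1,\alpha\tilde g_1)=\varnothing$ for some homotopy $(f_t,g_t)$, and \emph{essential} otherwise. The \emph{Nielsen number} $N(f,g)$ is the number of essential classes.
\end{df}

This is a homotopy invariant with $N(f,g)\leq\MCC(f,g)$. The difficulty in proving equality is twofold: a homotopy that removes one class may create others, and the essential classes have to be made connected.

\begin{rmk}\label{rmk:compact}
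All of the above remains valid if $M$ is a finite connected complex, and if $\tilde M$ is any regular cover to which $f$ and $g$ lift. Applying this to $M\times[0,1]$, we see that for every homotopy the set $\{(x,t)\mid\tilde f_t(x)=\alpha\tilde g_t(x)\}$ has compact quotient under $C_\alpha$.
\end{rmk}

\subsection{Removing a coincidence class}

In this subsection we assume that $\tilde M'$ has an \emph{exponential map}. By this we mean a smooth $\pi'$-equivariant family of diffeomorphisms $\exp_y:T_y\tilde M'\to\tilde M'$ with $\exp_y(0)=y$ and with derivative the identity at $0$.

\begin{df}
Suppose $f$ and $g$ are smooth. A non-empty class $Z_\alpha$ is \emph{tubular} if
\begin{itemize}
\item[(T1)] $\tilde Z_\alpha$ is a connected submanifold, whose tangent space at each point is the kernel of $d\tilde f-d(\alpha\tilde g)$;
\item[(T2)] $\tilde Z_\alpha$ has a $C_\alpha$-equivariant open tubular neighbourhood equal to all of $\tilde M$.
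\end{itemize}
We then write $\nu_\alpha$ for the normal bundle of $Z_\alpha$, and $E_\alpha$ for the vector bundle $\coker(df-dg)$ over $Z_\alpha$. The class is \emph{unobstructed} if the inclusion of sphere bundles $S(\nu_\alpha)\to S(\nu_\alpha\oplus E_\alpha)$ extends to a fibre-preserving map on the disc bundle $D(\nu_\alpha)$. Otherwise it is \emph{obstructed}.
\end{df}

\begin{rmk}\label{rmk:obstructed}
If $E_\alpha=0$, the class is obstructed, since a disc does not retract onto its boundary. If $E_\alpha$ has a nowhere zero section, the class is unobstructed.
\end{rmk}

\begin{thm}\label{thm:local}
For a tubular class $Z_\alpha$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] it is inessential;
\item[\rm(ii)] it is unobstructed;
\item[\rm(iii)] there is a homotopy from $g$ to a map $g'$, supported in any given neighbourhood of $Z_\alpha$, such that $\Coin(f,g')=\Coin(f,g)\setminus Z_\alpha$.
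\end{itemize}
\end{thm}

\begin{proof}
Write $Z$, $\nu$ and $E$ for $Z_\alpha$, $\nu_\alpha$ and $E_\alpha$. By (T2), we can identify the cover $C_\alpha\orb\tilde M$ with the total space of $\nu$. Let $D_r$ and $S_r$ be its disc and sphere bundles of radius $r$. The formula
\[
s(x)=\exp_{\tilde f(x)}^{-1}(\alpha\tilde g(x))
\]
defines a section of the vector bundle $V=C_\alpha\orb\tilde f^*T\tilde M'$ over this cover, with zero set $Z$. Since $V$ is isomorphic to the pullback of $V|_Z$, we can view its sections as fibre-preserving maps $\nu\to V|_Z$.

By (T1), the derivative of $s$ along $Z$ is an injection $j:\nu\to V|_Z$ with cokernel $E$. Thus $V|_Z\cong\nu\oplus E$, with $j$ the inclusion. The maps $\xi\mapsto s(t\xi)/t$, for $t>0$, have no zeros on $S(\nu)$ and converge to $j$ as $t\to0$. By homotopy extension, for every $r>0$ condition (ii) is therefore equivalent to:
\begin{equation}\label{eq:extends}
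s|_{S_r}\text{ extends to a nowhere zero section over }D_r.
\end{equation}

Suppose (i) holds, and let $(f_t,g_t)$ remove the class. The bundles defined by the maps $f_t$ can be identified continuously with $V$, so we get a homotopy of sections $s_t$ with $s_0=s$ and $s_1$ nowhere zero. By Remark \ref{rmk:compact}, there is an $r$ such that no $s_t$ has a zero on $S_r$. As $s_1$ has no zeros on $D_r$, homotopy extension gives \eqref{eq:extends}, and hence (ii).

Suppose (ii) holds, and give $V$ the metric induced by a Riemannian metric on $M'$. By compactness, there is a $\rho>0$ such that $\exp_y(v)\notin\pi'y$ whenever $0<|v|<\rho$. Take $r$ so small that $D_r$ embeds in the given neighbourhood in $M$, meets no other class, and satisfies $|s|<\rho/2$. Let $s'$ be an extension as in \eqref{eq:extends}. After multiplying it by $\min(1,\rho/(2|s'|))$, we have $0<|s'|<\rho$. The maps $x\mapsto\exp_{\tilde f(x)}((1-t)s(x)+ts'(x))$ define a homotopy of $g$ supported in $D_r$, at the end of which $D_r$ contains no coincidences. This gives (iii).

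Finally, (iii) implies (i), by taking a neighbourhood that avoids the other classes.
\end{proof}

\begin{cor}\label{cor:wecken}
If all non-empty classes of $(f,g)$ are tubular, then $g$ is homotopic to a map $g'$ such that $\Coin(f,g')$ is the union of the essential classes of $(f,g)$. In particular, $\MCC(f,g)=N(f,g)$.
\end{cor}

\begin{proof}
Apply (iii) to all non-empty inessential classes, in disjoint neighbourhoods. The remaining classes are connected by (T1).
\end{proof}

\begin{ex}\label{ex:geodesic}
Suppose $M$ and $M'$ have non-positive sectional curvature, and $f$ and $g$ are totally geodesic. We use the Riemannian exponential map. Both lifts commute with the exponential maps, so for every $z\in\tilde Z_\alpha$ we have
\[
\tilde Z_\alpha=\exp_z\big(\ker(d\tilde f-d(\alpha\tilde g))_z\big).
\]
Hence $\tilde Z_\alpha$ is a complete totally geodesic submanifold satisfying (T1). Its normal exponential map is a diffeomorphism onto $\tilde M$, which gives (T2). So all non-empty classes are tubular.
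\end{ex}

\section{The structure of infra-solvmanifolds}

\subsection{Algebraic hulls}

An infra-solvmanifold is a manifold $\pi\orb G$, where $G$ is a connected simply connected solvable Lie group and $\pi\subseteq G\rtimes\Aut(G)$ is a torsion-free group containing a lattice of $G$ with finite index. The group $\pi$ is virtually polycyclic, and its Hirsch length $h(\pi)$ is the dimension of the manifold. We will use a different description. We denote an algebraic group and its group of real points by the same letter.

\begin{thm}[see \cite{Baues} and {\cite[Chapter IV]{Rag}}]\label{thm:hull}
Every torsion-free virtually polycyclic group $\pi$ is a Zariski dense subgroup of $H(\QQ)$ for a linear algebraic $\QQ$-group $H$ whose unipotent radical $U$ has dimension $h(\pi)$ and contains every nilpotent normal subgroup of $\pi$. If $H=U\rtimes T$ is a Levi decomposition, $\pi$ acts freely, properly and cocompactly on $X=H/T$. Every infra-solvmanifold with fundamental group $\pi$ is diffeomorphic to $\pi\orb X$.
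\end{thm}

The group $H$ is the \emph{algebraic hull} of $\pi$. We also need three standard facts about the Zariski closure $L$ of a virtually polycyclic group $P$ of rational matrices (see \cite{Mostow} and \cite[Lemma 4.36]{Rag}).
\begin{itemize}
\item[(A1)] The unipotent radical $U_L$ consists of all unipotent elements of $L$. We have $L=U_L\rtimes T_L$ over $\QQ$, where the identity component of $T_L$ is a torus. Every reductive $\QQ$-subgroup is conjugate into $T_L$ by an element of $U_L(\QQ)$.
\item[(A2)] A morphism of algebraic groups maps $U_L$ onto the unipotent radical of the image of $L$.
\item[(A3)] $\dim U_L\leq h(P)$.
\end{itemize}

The group $U$ acts simply transitively on $X$. This identifies each tangent space of $X$ with the Lie algebra $\uu$ of $U$, in such a way that $H$ acts on tangent vectors by $\Ad$. In particular, $\exp_y(\xi)=\exp(\xi)y$ is an exponential map for $X$.

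\subsection{Solvmanifolds}\label{subsec:solv}

We follow the notation of \cite{DD}, to which we refer for the facts in this paragraph. Every solvmanifold is an infra-solvmanifold, and its fundamental group $\Gamma$ is a \emph{strongly torsion-free $S$-group}: an extension of a free abelian group of finite rank by a finitely generated torsion-free nilpotent group. Conversely, the group $\pi$ of any infra-solvmanifold has a finite index normal subgroup $\Gamma$ of this type. There is a series of characteristic subgroups
\[
\Gamma=\Gamma_0\rhd\Gamma_1\rhd\ldots\rhd\Gamma_{c+1}=1,
\]
where $\Gamma_1$ is the isolator of $[\Gamma,\Gamma]$, which is nilpotent, and $\Gamma_1\rhd\Gamma_2\rhd\ldots$ is its isolated lower central series. The quotients $\Lambda_i=\Gamma_i/\Gamma_{i+1}$ are free abelian, say of rank $k_i$. Conjugation defines morphisms $\mu_i:\Lambda_0\to\GL(\Lambda_i)$ for $i\geq1$, called the \emph{linearisation} of $\Gamma$. A solvmanifold is an \emph{$\NR$-solvmanifold} \cite{KM} if no $\mu_i(v)$ has a root of unity other than $1$ as an eigenvalue.

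\begin{lem}\label{lem:layers}
For $i\geq1$, the Zariski closure $U_i$ of $\Gamma_i$ in the hull of $\pi$ lies in $U$, and $U_i(\QQ)/U_{i+1}(\QQ)=\Lambda_i\otimes\QQ$. The closure $\bar\Gamma$ of $\Gamma$ contains $U$, and $\bar\Gamma/U_1$ is abelian.
\end{lem}

\begin{proof}
The group $\Gamma_1$ is nilpotent and normal in $\pi$, so it lies in $U(\QQ)$. The closure of a finitely generated subgroup of $U(\QQ)$ is its Mal'cev completion, which gives the first statement. The second holds because $\Gamma$ has finite index in $\pi$ and $\Gamma/\Gamma_1$ is abelian.
\end{proof}

\subsection{Maps of infra-solvmanifolds}

Let $M=\pi\orb X$ and $M'=\pi'\orb X'$ be as in Theorem \ref{thm:hull}, with hulls $H$ and $H'$ and unipotent radicals $U$ and $U'$.

\begin{thm}\label{thm:model}
Every pair $f,g:M\to M'$ is homotopic to a smooth pair, with the same induced morphisms, whose lifts satisfy
\[
\tilde f(ux)=\Phi(u)\tilde f(x),\qquad \tilde g(ux)=\Psi(u)\tilde g(x)\qquad(u\in U,\ x\in X)
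\]
for some $\QQ$-morphisms $\Phi,\Psi:U\to U'$. For this pair, every non-empty class $Z_\alpha$ is tubular, and is an aspherical manifold with fundamental group $C_\alpha$. The bundles $TZ_\alpha$, $\nu_\alpha$ and $E_\alpha$ are the flat bundles associated to the kernel, image and cokernel of the $C_\alpha$-equivariant linear map
\[
D_\alpha=\Phi_*-\Ad(\alpha)\Psi_*:\uu\to\uu'.
\]
\end{thm}

We call the pair constructed below an \emph{algebraic model} of $(f,g)$. The proof consists of three steps.

\begin{step}
Construction of the model.
\end{step}

\begin{proof}
Embed $\pi$ in $H\times H'\times H'$ by $\gamma\mapsto(\gamma,\varphi(\gamma),\psi(\gamma))$, and let $L$ be its Zariski closure. By (A2) and (A3), the first projection maps $U_L$ isomorphically onto $U$. We identify these groups, so that $L=U\rtimes T_L$, and let $L$ act on $X$ through the first projection. Write $\Phi,\Psi:L\to H'$ for the other two projections. They extend $\varphi$ and $\psi$, and they map $U$ into $U'$ by (A1).

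Again by (A1), the reductive groups $T_L$, $\Phi(T_L)$ and $\Psi(T_L)$ fix points $x_0\in X$, $a\in X'$ and $b\in X'$, respectively. Define
\[
\tilde f(ux_0)=\Phi(u)a,\qquad\tilde g(ux_0)=\Psi(u)b.
\]
These maps are equivariant for $U$ and for $T_L$, hence for $L$. They therefore descend to maps $M\to M'$ inducing $\varphi$ and $\psi$. These are homotopic to the given maps because $M'$ is aspherical.
\end{proof}

Write $\Psi_\alpha(l)=\alpha\Psi(l)\alpha^{-1}$, so that $\alpha\tilde g(lx)=\Psi_\alpha(l)\alpha\tilde g(x)$. The algebraic group $L_\alpha=\{l\in L\mid\Phi(l)=\Psi_\alpha(l)\}$ contains $C_\alpha$ and preserves $\tilde Z_\alpha$, and $D_\alpha$ is equivariant for it. Its normal subgroup $W=U\cap L_\alpha$ is connected, with Lie algebra $\ww=\ker D_\alpha$. For the next two steps, fix $z\in\tilde Z_\alpha$.

\begin{step}
We have $\tilde Z_\alpha=Wz$, condition {\rm(T1)} holds, and the bundles are as stated.
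\end{step}

\begin{proof}
Put $y=\tilde f(z)=\alpha\tilde g(z)$. Then $uz\in\tilde Z_\alpha$ if and only if $\Phi(u)y=\Psi_\alpha(u)y$. As $U'$ acts freely, this means that $u\in W$. In particular, $\tilde Z_\alpha$ is contractible. Under the identification of the tangent spaces with $\uu$ and $\uu'$, the map $d\tilde f-d(\alpha\tilde g)$ equals $D_\alpha$ at each point of $Wz$, and the tangent space of $Wz$ is $\ww$.
\end{proof}

\begin{step}
Condition {\rm(T2)} holds.
\end{step}

\begin{proof}
Let $T_\alpha$ be the stabiliser of $z$ in $L_\alpha$. By the previous step, $L_\alpha=W\rtimes T_\alpha$. Being an algebraic subgroup of a conjugate of $T_L$, the group $T_\alpha$ acts completely reducibly on $\uu$. Let $\uu=\uu^1\supset\ldots\supset\uu^d\supset\uu^{d+1}=0$ be the lower central series. Choose a $T_\alpha$-invariant complement $\mm_i$ of $(\ww\cap\uu^i)+\uu^{i+1}$ in $\uu^i$, and put $\mm=\bigoplus_i\mm_i$.

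We claim that $W\times\mm\to U:(w,\xi)\mapsto w\exp(\xi)$ is a diffeomorphism. Indeed, it is a morphism of principal bundles for the central group $\exp(\uu^d)\cong(\ww\cap\uu^d)\times\mm_d$. It covers the corresponding map for $U/\exp(\uu^d)$, which is a diffeomorphism by induction on $d$.

Hence $(w,\xi)\mapsto w\exp(\xi)z$ identifies $X$ with a vector bundle whose zero section is $Wz$. For $w_1\in W$ and $t\in T_\alpha$, the element $w_1t$ acts by $(w,\xi)\mapsto(w_1twt^{-1},\Ad(t)\xi)$, which is linear on the fibres.
\end{proof}

\section{Regular classes}

We keep the notation of Theorem \ref{thm:model}, and assume that $(f,g)$ is an algebraic model.

\begin{df}
The class $[\alpha]$ is \emph{regular} if $h(C_\alpha)=m-n$.
\end{df}

The use of Hirsch lengths to study Reidemeister classes goes back to Wong \cite{Wong}. We will show that the regular classes are those for which $D_\alpha$ is surjective. The main point is that an empty class cannot be regular, and this rests on Dirichlet's unit theorem.

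\subsection{Affine actions on lattices}

\begin{lem}\label{lem:affine}
Let a virtually polycyclic group $P$ act affinely on $\ZZ^k$. Let $P_0$ be the stabiliser of $0$, and $V$ the unipotent radical of the Zariski closure of the image of $P$. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $h(P)-h(P_0)=k$, and $V$ acts transitively on $\RR^k$;
\item[\rm(b)] $h(P)-h(P_0)<k$, and $P$ has infinitely many orbits in $\ZZ^k$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Neither statement changes when we pass to a finite index subgroup of $P$, so we may assume that the Zariski closure is connected.

First suppose that the linear parts preserve a direct summand $\Lambda$ with $0\neq\Lambda\neq\ZZ^k$. Then $P$ acts on $\ZZ^k/\Lambda$, and the stabiliser $P_1$ of the zero coset acts on $\Lambda$. We have
\[
h(P)-h(P_0)=(h(P)-h(P_1))+(h(P_1)-h(P_0)).
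\]
Distinct $P_1$-orbits in $\Lambda$ lie in distinct $P$-orbits. So if (b) holds for one of the two actions, it holds for the original one. Suppose (a) holds for both. Then the orbit $V0$ contains $\Lambda\otimes\RR$ by (A1), and $V$ is transitive on the cosets of this subspace by (A2). So (a) holds.

Now suppose that the linear action on $\QQ^k$ is irreducible. By the Lie--Kolchin theorem, the commutator subgroup acts unipotently. Its fixed vectors form a non-zero invariant rational subspace, so it acts trivially. The linear parts therefore generate a number field $\KK$ of degree $k$. We can identify $\QQ^k$ with $\KK$, and the linear parts are units of its ring of integers.

If the image of $P$ contains a non-trivial translation, its translations form a lattice of rank $k$, by irreducibility. Together with the image of $P_0$, they generate a finite index subgroup, and (a) follows. Otherwise the image of $P$ embeds in the unit group, so $h(P)-h(P_0)\leq k-1$ by Dirichlet's theorem. This image is abelian, and each of its non-trivial elements has a unique fixed point, so $P$ fixes some $v\in\KK$. The absolute value of the norm of $x-v$ is constant on orbits and unbounded for $x\in\ZZ^k$. Hence (b) holds.
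\end{proof}

\subsection{Regular classes on infra-solvmanifolds}

\begin{thm}\label{thm:regular}
If $D_\alpha$ is surjective, then $[\alpha]$ is regular and essential. If not, then $h(C_\alpha)>m-n$ and $R(f,g)=\infty$.
\end{thm}

\begin{proof}
Suppose $D_\alpha$ is surjective. The formula $v\cdot u=\Phi(u)^{-1}v\Psi_\alpha(u)$ defines a right action of $U$ on $U'$, and the orbit map of $1$ has derivative $-D_\alpha$. So this orbit is open. The action extends to a unipotent linear action on a space of matrices, so the orbit is also closed \cite[Theorem 3.1.4]{CG}. Hence it is all of $U'$.

Take any $x\in X$, write $\alpha\tilde g(x)=v\tilde f(x)$ with $v\in U'$, and choose $u$ with $\Phi(u)^{-1}\Psi_\alpha(u)=v^{-1}$. Then $ux\in\tilde Z_\alpha$. By Theorem \ref{thm:model}, $Z_\alpha$ is a closed aspherical manifold of dimension $m-n$, so $h(C_\alpha)=m-n$. As $E_\alpha=0$, the class is essential by Remark \ref{rmk:obstructed} and Theorem \ref{thm:local}.

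For the second statement, replace $\tilde g$ by $\alpha\tilde g$, so that $\alpha=1$. Take a finite index normal subgroup $\Gamma$ of $\pi'$ as in section \ref{subsec:solv}. Let $U'_i$ be the groups from Lemma \ref{lem:layers}, with Lie algebras $\uu'_i$, and put $U'_0=U'$. For $0\leq i\leq c+1$, consider the group
\[
P_i=\{\gamma\in\pi\mid\varphi(\gamma),\psi(\gamma)\in\Gamma,\ \varphi(\gamma)\psi(\gamma)^{-1}\in\Gamma_i\}.
\]
Then $P_0$ has finite index in $\pi$, and $P_{c+1}$ has finite index in $C_\alpha$. The rule $x\mapsto\varphi(\gamma)x\psi(\gamma)^{-1}$ induces an affine action of $P_i$ on $\Lambda_i$, in which the stabiliser of $0$ is $P_{i+1}$. Lemma \ref{lem:affine} gives
\[
m-h(C_\alpha)=\sum_{i=0}^c(h(P_i)-h(P_{i+1}))\leq\sum_{i=0}^ck_i=n.
\]
Suppose case (b) occurs for some $i$. Then the inequality is strict. Moreover, elements of $\Gamma_i$ in the same $P_0$-orbit lie in the same $P_i$-orbit. So $P_0$, and hence $\pi$, has infinitely many orbits in $\pi'$.

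It remains to show that $D_\alpha$ is surjective if case (a) occurs for every $i$. Let $L_i$ be the Zariski closure of $P_i$ in $L$. Its unipotent radical $V_i$ lies in $U$ by (A1). It suffices to show that $D_\alpha$ maps the Lie algebra of $V_i$ into $\uu'_i$, and onto $\uu'_i/\uu'_{i+1}$.

For $i\geq1$, we have $\Phi(l)\Psi(l)^{-1}\in U'_i$ for all $l\in L_i$. So $v\mapsto\Phi(l)v\Psi(l)^{-1}$ induces an algebraic action of $L_i$ on $U'_i/U'_{i+1}=\Lambda_i\otimes\RR$, extending that of $P_i$. By (a) and (A2), $V_i$ acts transitively. The derivative of its orbit map at $0$ is therefore surjective, and this derivative is induced by $D_\alpha$.

For $i=0$, the action is by translations, and (a) says that $\gamma\mapsto\varphi(\gamma)\psi(\gamma)^{-1}$ maps $P_0$ onto a finite index subgroup of $\Lambda_0$. So the morphism $l\mapsto\Phi(l)\Psi(l)^{-1}$ from $L_0$ to the abelian group $\bar\Gamma/U'_1$ has an image of finite index. By (A2), it maps $V_0$ onto $U'/U'_1$.
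\end{proof}

\subsection{Non-regular classes on solvmanifolds}

\begin{thm}\label{thm:nonregular}
Suppose $M'$ is a solvmanifold such that no $\mu_i(v)$ in the linearisation of $\pi'$ has eigenvalue $-1$. Then every non-regular class is inessential.
\end{thm}

\begin{proof}
We may assume that $Z_\alpha\neq\varnothing$. By Theorem \ref{thm:regular}, $\coker D_\alpha\neq0$. Since $D_\alpha$ is defined over $\QQ$, we can choose a simple $\QQ[C_\alpha]$-submodule $\ee$ of its rational cokernel, say of dimension $k\geq1$. It defines a flat subbundle $F\subseteq E_\alpha$ of rank $k$. By Remark \ref{rmk:obstructed} and Theorem \ref{thm:local}, it suffices to find a nowhere zero section of $F$.

The module $\ee$ is a composition factor of $\uu'(\QQ)$, on which $C_\alpha$ acts through $\varphi$. By Lemma \ref{lem:layers} with $\Gamma=\pi'$, it is either trivial or a composition factor of some $\Lambda_i\otimes\QQ$ with $i\geq1$. So $C_\alpha$ acts on $\ee$ through its image $P$ in $\Lambda_0$, which is free abelian. As before, $\ee$ can be identified with a number field $\KK$ of degree $k$, on which $P$ acts by units. By assumption, the unit $-1$ does not occur.

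If $\KK$ has a non-real embedding, $F$ contains the complex line bundle associated to a character $P\to\CC^*$. As $P$ is free abelian, this character can be deformed to the trivial one. So the line bundle is trivial, and $F$ has a nowhere zero section.

If $\KK$ is totally real, its only roots of unity are $\pm1$. The image of $P$ in the unit group is then free abelian, of rank at most $k-1$. So $F$ is the pullback of a bundle of rank $k$ over a torus of dimension less than $k$, and such a bundle has a nowhere zero section.
\end{proof}

\section{Nielsen coincidence numbers on infra-solvmanifolds}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $f,g:M\to M'$ be maps between infra-solvmanifolds of arbitrary dimensions $m$ and $n$. Then
\[
\MCC(f,g)=N(f,g).
\]
More precisely, $(f,g)$ is homotopic to a pair whose coincidence set consists of one closed connected aspherical manifold, with fundamental group $C_\alpha$, for each essential class $[\alpha]$. The essential classes are exactly those that are non-empty and obstructed in an algebraic model. They include all classes with $h(C_\alpha)=m-n$. If $R(f,g)$ is finite, then $N(f,g)=R(f,g)$.
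\end{thm}

\begin{proof}
By Theorems \ref{thm:hull} and \ref{thm:model}, we may assume that $\tilde M'$ has an exponential map and that all non-empty classes are tubular. Corollary \ref{cor:wecken} gives the minimal pair, and Theorem \ref{thm:local} identifies the essential classes. The last two statements follow from Theorem \ref{thm:regular}.
\end{proof}

Together with Theorem \ref{thm:nonregular}, this gives:

\begin{thm}\label{thm:formula}
Let $M$ be an infra-solvmanifold of dimension $m$, and $M'$ a solvmanifold of dimension $n$ whose linearisation does not have the eigenvalue $-1$, for instance an $\NR$-solvmanifold. Then for all maps $f,g:M\to M'$,
\begin{equation}\label{eq:formula}
\MCC(f,g)=N(f,g)=\#\{[\alpha]\mid h(C_\alpha)=m-n\}.
\end{equation}
\end{thm}

\subsection{Arbitrary source manifolds}

Call $M'$ a \emph{Wecken target} if, for every closed manifold $M$, every pair $f,g:M\to M'$ with $N(f,g)=0$ is homotopic to a pair without coincidences.

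\begin{thm}\label{thm:sources}
A closed aspherical manifold with non-abelian, residually finite fundamental group is not a Wecken target. An infra-solvmanifold is a Wecken target if and only if it is a torus.
\end{thm}

The second statement follows from the first, since virtually polycyclic groups are residually finite, once we recall the classical argument for tori. The coincidences of $f,g:M\to\RR^n/\ZZ^n$ are the zeros of $d=f-g$. If the image of $d_\#$ has infinite index, $d$ can be deformed into a proper subtorus, and then translated off $0$. Otherwise $d$ lifts to a map $\hat d$ into the finite cover corresponding to this image, and the classes are the preimages of the points above $0$. If one class is inessential, $\hat d$ is homotopic to a map that misses an open ball. An isotopy moves all points above $0$ into this ball, so all coincidences can be removed.

Now let $M'$ be as in the first statement, so that $n\geq2$. It suffices to find a counterexample whose source is a finite complex $Y$. Indeed, the boundary $M$ of a regular neighbourhood of $Y$ in a Euclidean space of large dimension has a map $M\to Y$ that induces an isomorphism of fundamental groups and has a section up to homotopy. Composing with this map gives a counterexample on $M$.

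\setcounter{step}{0}
\begin{step}
Construction of a pair with vanishing Nielsen number.
\end{step}

\begin{proof}
The elements of $\pi'$ whose centraliser has finite index form a normal subgroup $K$. It is torsion-free with finite conjugacy classes, hence abelian \cite{Neumann}. Its image in a non-abelian finite quotient of $\pi'$ is therefore a proper normal subgroup. So there is a proper finite index normal subgroup $\Gamma$ of $\pi'$ containing $K$.

Put $\pi=\Gamma\times\Gamma$ and $M_0=\pi\orb(\tilde M'\times\tilde M')$, and let $f,g:M_0\to M'$ be the two projections. The Reidemeister classes are the cosets of $\Gamma$, and
\[
\tilde Z_\alpha=\{(\alpha y,y)\mid y\in\tilde M'\},\qquad C_\alpha=\{(\alpha\delta\alpha^{-1},\delta)\mid\delta\in\Gamma\}.
\]
So there are at least two classes, each a submanifold of codimension $n$. For a Riemannian metric on $M'$ and a small $\varepsilon>0$, let
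\[
Y_0=\{x\in M_0\mid \operatorname{dist}(f(x),g(x))\geq\varepsilon\}
\]
be the complement of open tubes around the classes. Choose based meridians $S^{n-1}\to Y_0$ of two different classes. Let $Y$ be obtained from $Y_0$ by attaching $S^{n-1}\times S^{n-1}$ along $S^{n-1}\vee S^{n-1}$, using these two meridians.

For each class $Z$, at least one of the two meridians is null-homotopic in $M_0\setminus Z$. So the inclusion of $Y_0$ extends to a map $q_Z:Y\to M_0\setminus Z$. The group $\pi_1(Y_0)$ surjects onto both $\pi_1(Y)$ and $\pi$, and $M_0$ is aspherical. Hence all maps $q_Z$ are based homotopic to a single map $q$, and the Reidemeister classes of $(fq,gq)$ are again the cosets of $\Gamma$. The class corresponding to $Z$ is empty for $(fq_Z,gq_Z)$. Thus $N(fq,gq)=0$.
\end{proof}

We use homology and cohomology with coefficients in $\ZZ/2$. Let $Q$ be the complement of all $\tilde Z_\alpha$ in $\tilde M'\times\tilde M'$. By the Thom isomorphism, its reduced homology is concentrated in degree $n-1$, where the meridians $e_\alpha$, $\alpha\in\pi'$, form a basis. Let $\omega_\beta\in H^{n-1}(Q)$ be the linking number with $\tilde Z_\beta$, i.e.\ the coefficient of $e_\beta$.

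Let $\tilde Y$ be the $\pi$-cover of $Y$ induced by $q$. It contains the preimage $\tilde Y_0$ of $Y_0$, which is a deformation retract of $Q$. Suppose that $(fq,gq)$ is homotopic to a pair without coincidences. Lifting gives a $\pi$-equivariant homotopy $r_t:\tilde Y\to\tilde M'\times\tilde M'$, where $r_0$ is the inclusion on $\tilde Y_0$ and $r_1(\tilde Y)\subseteq Q$. Then $r_1$ induces a $\pi$-equivariant endomorphism $\theta$ of $H_{n-1}(\tilde Y_0)=H_{n-1}(Q)$.

\begin{step}
For every $\alpha$, the element $\theta(e_\alpha)$ is non-zero and involves only meridians $e_\beta$ with $\beta\in\alpha\Gamma$.
\end{step}

\begin{proof}
The element $\theta(e_\alpha)$ is a finite sum fixed by $C_\alpha$. If it involves $e_\beta$, then $\alpha\delta\alpha^{-1}\beta\delta^{-1}=\beta$ for all $\delta$ in a finite index subgroup of $\Gamma$. So $\alpha^{-1}\beta\in K\subseteq\Gamma$.

Now fix $\beta$ and a slice $\tilde M'\times\{y\}$. By Remark \ref{rmk:compact}, the points $x\in\tilde Y_0$ with $r_t(x)\in\tilde Z_\beta$ for some $t$ form a closed set with compact quotient under $C_\beta$. As $C_\beta$ acts properly on the second factor, this set meets the slice in a compact set. The tubes meet the slice in a locally finite family of disjoint balls. We can therefore choose a compact domain $\Omega$ in the slice, with $\partial\Omega\subseteq\tilde Y_0$, whose interior contains this compact set and the point $(\beta y,y)$.

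The domain $\Omega$ meets $\tilde Z_\beta$ transversely in one point, and $r_t(\partial\Omega)$ never meets $\tilde Z_\beta$. So $\omega_\beta(\theta[\partial\Omega])=\omega_\beta[\partial\Omega]=1$. Hence $e_\beta$ occurs in some $\theta(e_\alpha)$, and then $\alpha\in\beta\Gamma$ by the first paragraph. Since $\pi$ acts transitively on this coset, $\theta(e_\alpha)\neq0$ for all $\alpha\in\beta\Gamma$.
\end{proof}

\begin{step}
The map $r_1$ cannot exist.
\end{step}

\begin{proof}
The attached product $S^{n-1}\times S^{n-1}$ lifts to $\tilde Y$. Its two factors represent meridians $e_\alpha$ and $e_{\alpha'}$ with $\alpha\Gamma\neq\alpha'\Gamma$. Choose $e_\beta$ occurring in $\theta(e_\alpha)$ and $e_{\beta'}$ occurring in $\theta(e_{\alpha'})$. By the previous step, $\omega_\beta$ and $\omega_{\beta'}$ pull back under $r_1$ to the two standard generators of $H^{n-1}(S^{n-1}\times S^{n-1})$. Their product is non-zero, whereas $H^{2n-2}(Q)=0$. This contradiction proves Theorem \ref{thm:sources}.
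\end{proof}

\subsection{Remarks}

We compare the results with earlier ones, and give one further application of Corollary \ref{cor:wecken}.

\subsubsection*{Special case 1: nilmanifolds}

If $M'$ is a nilmanifold, then $\pi'\subseteq U'$. The proof of Theorem \ref{thm:regular} shows that $D_\alpha$ is surjective if and only if the action $v\cdot u=\Phi(u)^{-1}v\Psi(u)$ on $U'$ is transitive. This does not depend on $\alpha$. So \eqref{eq:formula} equals $R(f,g)$ if this number is finite, and $0$ otherwise. This recovers the values of $N(f,g)$ in \cite{GW05} and the Wecken property of \cite{GW19}.

\subsubsection*{Special case 2: equal dimensions}

If $m=n$, the formula \eqref{eq:formula} counts the classes with trivial coincidence group. Each of them is a single transverse coincidence point of the minimal pair. For orientable manifolds, the count is therefore also the Nielsen number defined by means of indices. In particular, in the setting of \cite{DD}, where $g$ is a covering of special solvmanifolds with net fundamental groups, it is given by the product formula of that paper.

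\subsubsection*{Locally symmetric spaces}

Suppose the universal cover of $M$ is an irreducible symmetric space of non-compact type and rank at least $2$, and $M'$ has non-positive sectional curvature. Every map $M\to M'$ is homotopic to a harmonic map \cite{ES}, and such a map is totally geodesic \cite{MSY}. By Example \ref{ex:geodesic} and Corollary \ref{cor:wecken}, we again have $\MCC(f,g)=N(f,g)$ for all $f$ and $g$, in all codimensions.

\subsection{Examples}

\begin{ex}
Let $A=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$, and consider the solvmanifolds with fundamental groups $\pi'=\ZZ^2\rtimes_A\ZZ$ and $\pi=\pi'\times\ZZ$. Then $n=3$ and $m=4$, which is outside the stable range. For $k\geq1$, let $f$ and $g$ induce
\[
\varphi((v,t),s)=(kv,t),\qquad\psi((v,t),s)=(0,s).
\]
The element $((v,t),s)$ acts on $\pi'$ by $(w,r)\mapsto(kv+A^tw,\,t+r-s)$. So the Reidemeister classes correspond to the orbits of $A$ in $(\ZZ/k)^2$. If $d$ is the order of $A$ modulo $k$, Theorem \ref{thm:main} and Burnside's lemma give
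\[
\MCC(f,g)=N(f,g)=\frac1d\sum_{t=0}^{d-1}\#\{w\in(\ZZ/k)^2\mid A^tw=w\}.
\]
For $k=2$ and $k=3$, the minimal coincidence sets consist of $2$ and $3$ circles, respectively.
\end{ex}

\begin{ex}\label{ex:flat}
Let $B$ be a closed flat manifold, and $E$ the flat bundle given by a representation $\pi_1(B)\to\GL_k(\ZZ)$ with finite image, where $k\geq1$. Let $M'$ be the associated torus bundle over $B$, which is a flat manifold, and let $\sigma$ be its zero section. Take
\[
M=B\times B,\qquad f(x,y)=\sigma(x),\qquad g(x,y)=\sigma(y).
\]
The only non-empty class is the diagonal. By Example \ref{ex:geodesic} it is tubular, with $\nu_\alpha=TB$ and $E_\alpha=E$. No class is regular. A section $s$ of $E$ that is transverse to zero perturbs the pair to a transverse one, whose coincidence set is the zero set of $s$.

If $E$ is the M\"obius bundle over the circle, this set can be a single point, so the class is essential by a count modulo $2$. Here $M'$ is the Klein bottle. Hence the eigenvalue $-1$ has to be excluded in Theorem \ref{thm:formula}.

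We now choose $B$ and $E$ so that the class is essential while the primary obstruction vanishes. For a transverse pair, this obstruction is Poincar\'e dual to the fundamental classes of the coincidence classes in $H_{m-n}(C_\alpha;\ZZ)$, with coefficients twisted by $w_1(M)+f^*w_1(M')$ (see \cite{GJW}). We detect the class by a bordism invariant, in the manner of \cite{HQ,Kos}.

Let $B=\Pi\orb\RR^5$, where $\Pi$ is generated by
\begin{align*}
a_1(x)&=(x_1+1,-x_2,x_3,x_4,x_5), & a_2(x)&=(x_1,x_2+1,-x_3,x_4,x_5+\tfrac12),\\
a_3(x)&=(x_1,x_2,x_3+1,-x_4,x_5), & a_4(x)&=(x_1,x_2,x_3,x_4+1,x_5).
\end{align*}
The element $b=a_2a_1a_2a_1^{-1}$ is the unit translation in $x_5$. Forgetting $x_5$ makes $B$ a circle bundle over a flat $4$-manifold $B_0$. Let $\chi_j$ be the real line bundle on which $a_j$ acts by $-1$ and the other generators act trivially, and put $\lambda=\chi_1\otimes\chi_4$. These bundles are pulled back from $B_0$. We have $TB=\RR^2\oplus\chi_1\oplus\chi_2\oplus\chi_3$, and we take
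\[
E=\chi_1\oplus\chi_2\oplus\chi_3\oplus\lambda,\qquad
s=(\cos\pi x_1,\ \cos\pi x_2,\ \cos\pi x_3,\ \sin\pi x_1\cos\pi x_4).
\]
So $m=10$ and $n=9$. The section $s$ is transverse to zero, and it vanishes exactly when $x_1,\ldots,x_4\in\frac12+\ZZ$. This is a single circle fibre $c$, representing $b$.

The coefficients of the primary obstruction are twisted by $w_1(TB)+w_1(E)=w_1(\lambda)$. The relation $b=a_2a_1a_2a_1^{-1}$ shows that $c$ bounds a singular punctured Klein bottle in $B$, on which $a_1$ reverses the orientation and $a_2$ preserves it. Its orientation character is thus $w_1(\lambda)$. So the primary obstruction is zero.

Suppose the class were inessential, and write $\nu=\nu_\alpha$. By Theorem \ref{thm:local}, the section $\xi\mapsto(\xi,s)$ of $\nu\oplus E$ over $D(\nu)$ would be homotopic to a nowhere zero section, through sections without zeros on $S(\nu)$. The zero set of a transverse homotopy is a compact surface $\Sigma\subseteq D(\nu)\times[0,1]$ with boundary $c$, and it comes with an isomorphism
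\[
T\Sigma\oplus\nu\oplus E\cong TB\oplus\nu\oplus\RR.
\]
We discard the closed components of $\Sigma$. Adding a complement of $\nu\oplus\chi_1\oplus\chi_2\oplus\chi_3$, pulled back from $B_0$, gives a stable trivialisation of $T\Sigma\oplus\lambda$.

We may take the homotopy to be constant near time $0$, so that along $c$ all data are invariant under translation in $x_5$. The trivialisation is then constant with respect to the frame formed by the tangent vector of $c$, the inward normal and a parallel section of $\lambda$. Cap off $\Sigma$ with a disc to obtain a closed surface $\hat\Sigma$, and extend $\lambda$ by means of this parallel section. The trivialisations over $\Sigma$ and over the disc differ along $c$ by one full rotation. Hence $w_2(T\hat\Sigma\oplus\lambda)\neq0$. On the other hand, $w_1(\lambda)=w_1(\hat\Sigma)$, so this class equals $w_2(\hat\Sigma)+w_1(\hat\Sigma)^2$, which is zero for every closed surface.

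This contradiction shows that $\MCC(f,g)=N(f,g)=1$.
\end{ex}

\end{document}
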